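\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{A note on distality and Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A binary relation has the \emph{strong Erd\H os--Hajnal property} if any two finite sets have subsets, of at least a fixed positive proportion, between which the relation holds either always or never. This was established by Alon et al.\ \cite{APPRS} for semi-algebraic relations, and by Chernikov and Starchenko \cite{CherStar} for all relations definable in a distal structure. The full form of their result, Theorem \ref{th_main} below, allows any arity and generically stable measures.

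We know of two routes to that theorem. The original one builds cuttings from the uniform strong honest definitions of \cite{ExtDef}, which rest on the $(p,q)$-theorem; see also \cite{CGS} and \cite[Section 2]{OneBased}. The shorter one, due to Simon \cite{Note}, starts from the theorem that generically stable measures in a distal theory are smooth. It then uses weak orthogonality, the VC-theorem and ultraproducts of measures. The higher-arity versions in \cite{Tong} and \cite{CW} extend the first and the second route respectively.

Here we prove the theorem from the definition of distality by indiscernible sequences, using only compactness, the finite Ramsey theorem and averaging. The idea is to remove one term from a finite indiscernible sequence. By distality, the points over which the remaining terms are indiscernible and the points which fill the gap form the two sides of a homogeneous rectangle (once one truth value is fixed). By Ramsey's theorem, the rectangles coming from a random sample cover almost everything. No result on NIP theories is needed, and the smoothness theorem comes out as a corollary.

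Drawing formulas from distality by compactness is standard, see \cite[Section 1.3]{ExtDef}. Finding configurations by a Ramsey-type theorem and then freezing some of their points is the method of Pach and Solymosi \cite{PS} for the positive fraction Erd\H os--Szekeres theorem of B\'ar\'any and Valtr \cite{BV}. The symmetry argument in Proposition \ref{prop_cover} is the usual leave-one-out argument of random sampling, as in \cite{GW}.

\section{Generically stable measures and boxes}

Let $T$ be a complete theory and $M$ a model of $T$. Variables may be finite tuples, and formulas have no hidden parameters. A \emph{measure} is a finitely additive probability measure on the $M$-definable sets in some variable. An \emph{average measure} is one of the form $X\mapsto \frac1n|\{i: a_i\in X\}|$, for tuples $a_1,\ldots,a_n$ from $M$. We define generic stability as in \cite[Definition 1.1]{Note}.

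\begin{defi}\label{def_gs}
A measure $\mu(x)$ is \emph{generically stable} if, given $\phi(x;y)$ and $\epsilon>0$, some average measure is within $\epsilon$ of $\mu$ on all the sets $\phi(M;b)$.
\end{defi}

A \emph{box} is a product $A_1\times\cdots\times A_d$ of definable sets $A_i\subseteq M^{|x_i|}$. Given formulas $\bar\theta=(\theta_1(x_1;z_1),\ldots,\theta_d(x_d;z_d))$, we call it a \emph{$\bar\theta$-box} if each $A_i$ is an instance $\theta_i(M;c_i)$ of $\theta_i$. A measure $\omega(x_1,\ldots,x_d)$ with marginals $\mu_i=\omega|_{x_i}$ is a \emph{product measure} if it gives every box the value $\prod_i\mu_i(A_i)$. If $\omega$ is generically stable, then so is each $\mu_i$: project the approximating points. For average measures $\nu_i$, we write $\nu_1\times\cdots\times\nu_d$ for their usual product as finite probability spaces.

\begin{lemma}\label{lem_approx}
Let $\omega$ be a product measure with generically stable marginals $\mu_1,\ldots,\mu_d$. Given $\bar\theta$, an integer $L$ and $\epsilon>0$, there is a product $\nu=\nu_1\times\cdots\times\nu_d$ of average measures such that $|\omega(U)-\nu(U)|\leq d\epsilon$ for every union $U$ of at most $L$ $\bar\theta$-boxes.
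\end{lemma}
\begin{proof}
Definition \ref{def_gs}, applied to a disjunction of $L$ copies of $\theta_i$, gives an average measure $\nu_i$ within $\epsilon$ of $\mu_i$ on all unions of at most $L$ instances of $\theta_i$. Given $U$, let $P_i$ range over the atoms of the boolean algebra generated by the $i$-th sides of its boxes. Then
\[
\omega(U)=\sum_{P_1\times\cdots\times P_d\subseteq U}\mu_1(P_1)\cdots\mu_d(P_d),
\]
and $\nu(U)$ is the same sum with the $\nu_i$'s. Change $\mu_i$ into $\nu_i$ for $i=1,\ldots,d$ in turn. At step $i$, grouping the terms according to $(P_j)_{j\neq i}$ writes the sum as a convex combination of the $\mu_i$-measures of fibers of $U$. Each fiber is a union of at most $L$ instances of $\theta_i$, so this step moves the sum by at most $\epsilon$.
\end{proof}

\section{Distality and the main theorem}

Distality is due to Simon \cite{distal}. We take the usual definition, as in \cite[Section 1.3]{ExtDef}.

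\begin{defi}
The theory $T$ is \emph{distal} if, whenever a sequence of tuples $(e_q)_{q\in\mathbb Q}$ is indiscernible and $(e_q)_{q\neq0}$ is indiscernible over a tuple $a$, the whole sequence is indiscernible over $a$.
\end{defi}

The following lemma is the only place where distality is used.

\begin{lemma}\label{lem_ramsey}
Let $T$ be distal and $\phi(u;v)$ a formula. There are integers $k,K\geq1$ and formulas $\sigma(u;z)$, $\chi(v;z)$, where $z$ consists of $k$ copies of $v$, such that in every model:

$(i)$ $\sigma(u;z)\wedge\chi(v;z)$ implies $\phi(u;v)$;

$(ii)$ if $\phi(a;e_1),\ldots,\phi(a;e_K)$ all hold, then $\sigma(a;c)\wedge\chi(e_j;c)$ holds for some $j$ and some $c\in\{e_i:i\neq j\}^k$.
\end{lemma}
\begin{proof}
Take copies $(v_q)_{q\in\mathbb Q}$ of $v$, with $v_0=v$. Let $\Sigma$ be the set of formulas saying that $(v_q)_{q\neq0}$ is indiscernible over $u$, together with $\phi(u;v_1)$. Let $\Gamma$ say that $(v_q)_{q\in\mathbb Q}$ is indiscernible. By distality, $\Sigma\cup\Gamma$ implies $\phi(u;v_0)$. By compactness, so does $\sigma\wedge\chi$, for some finite conjunctions $\sigma$ from $\Sigma$ and $\chi$ from $\Gamma$. Note that $v_0$ does not occur in $\sigma$ and $u$ does not occur in $\chi$. Let $z$ list $v_1$ and the other $v_q$, $q\neq 0$, that occur, say $k$ in all. This gives $(i)$.

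Apart from $\phi(u;v_1)$, each conjunct of $\sigma\wedge\chi$ has the form $\psi(u;\bar v)\leftrightarrow\psi(u;\bar v')$, where $\bar v,\bar v'$ have increasing indices and $u$ may be absent. Apply the finite Ramsey theorem once for each of these finitely many $\psi$. We obtain $K$ such that, for any $a$, any sequence $e_1,\ldots,e_K$ has a subsequence of length $k+1$ on whose increasing tuples each $\psi(a;\cdot)$ has a constant truth value. Substitute $a$ for $u$, and this subsequence for the variables $v_0,z$ taken in the order of their indices. All the equivalences become true, and so does $\phi(u;v_1)$ under the hypothesis of $(ii)$. Let $e_j$ be the term substituted for $v_0$, and $c$ the tuple substituted for $z$.
\end{proof}

Given a formula $R(x_1,\ldots,x_d;y)$, we write $R_b$ for the set defined by $R(x_1,\ldots,x_d;b)$.

\begin{prop}\label{prop_cover}
Let $T$ be distal and $R(x_1,\ldots,x_d;y)$ a formula. There are formulas $\bar\theta$ and, for each $\epsilon\in(0,1)$, an integer $L=L(\epsilon)$ bounded by a polynomial in $1/\epsilon$, with the following property. For any parameter $b$ in a model and any product $\nu=\nu_1\times\cdots\times\nu_d$ of average measures, there is a union $U\subseteq R_b$ of at most $L$ $\bar\theta$-boxes with $\nu(R_b\setminus U)\leq\epsilon$.
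\end{prop}
\begin{proof}
We argue by induction on $d$. For $d=1$, take $\theta_1=R$ and $L=1$. For $d>1$, put $x'=(x_1,\ldots,x_{d-1})$ and $\nu'=\nu_1\times\cdots\times\nu_{d-1}$, and apply Lemma \ref{lem_ramsey} to $R$ with $u=(x',y)$ and $v=x_d$. Write $S_c=\sigma(M,b;c)$ and $B_c=\chi(M;c)$, so that $S_c\times B_c\subseteq R_b$ for every $c$.

Let $N=\lceil 2K/\epsilon\rceil$. Choose $a$ at random according to $\nu'$ and $e_1,\ldots,e_N$ according to $\nu_d$, all independently. Call an index $j$ \emph{bad} if $(a,e_j)$ lies in $R_b$ but in none of the rectangles $S_c\times B_c$ with $c\in\{e_i:i\neq j\}^k$. There are always fewer than $K$ bad indices, since $K$ of them would contradict Lemma \ref{lem_ramsey}$(ii)$. By symmetry all indices are equally likely to be bad, so $N$ is bad with probability at most $K/N\leq\epsilon/2$. Fix values of $e_1,\ldots,e_{N-1}$ for which the conditional probability is still at most $\epsilon/2$, and let $C=\{e_1,\ldots,e_{N-1}\}^k$. As $(a,e_N)$ has law $\nu$, this says that
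\[
\nu\Big(R_b\setminus\bigcup_{c\in C}S_c\times B_c\Big)\leq\frac\epsilon2.
\]

The induction hypothesis for $\sigma(x';y,z)$ provides formulas $\theta_1,\ldots,\theta_{d-1}$ and a function $L'$. For each $c\in C$, it gives a union $U_c\subseteq S_c$ of at most $L'(\epsilon/(2N^k))$ boxes with $\nu'(S_c\setminus U_c)\leq\epsilon/(2N^k)$. Since $|C|\leq N^k$, the set $U=\bigcup_{c\in C}U_c\times B_c$ is as required, with $\theta_d=\chi$ and $L(\epsilon)=N^kL'(\epsilon/(2N^k))$.
\end{proof}

For counting measures the work is already done, as one of the $L$ boxes must be large. Lemma \ref{lem_approx} now gives the general case, which is \cite[Corollary 4.6]{CherStar} and \cite[Theorem 2.2]{Note}. In those statements the formulas are allowed to depend on $\alpha$. Any parameters needed to define the relation can be included in $y$.

\begin{thm}\label{th_main}
Let $T$ be distal and $R(x_1,\ldots,x_d;y)$ a formula. There are formulas $\theta_i(x_i;z_i)$ and, for each $\alpha\in(0,1]$, a number $\delta>0$ such that the following holds in every model $M$ of $T$. If $b$ is a parameter and $\omega(x_1,\ldots,x_d)$ is a generically stable product measure with $\omega(R_b)\geq\alpha$, then there are sets $A_i=\theta_i(M;c_i)$ such that
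\[
A_1\times\cdots\times A_d\subseteq R_b\qquad\text{and}\qquad \omega|_{x_i}(A_i)>\delta\ \text{ for all } i.
\]
One can take $1/\delta$ bounded by a polynomial in $1/\alpha$.
\end{thm}
\begin{proof}
We may assume that $M$ has at least two elements. Then both $R_b$ and its complement $\neg R_b$ are instances of the formula $R\leftrightarrow(w=w')$, with parameter variables $y,w,w'$. Let $\bar\theta$ and $L$ be given by Proposition \ref{prop_cover} for this formula and $\epsilon=\alpha/(4d+4)$.

Given $\omega$ and $b$, take $\nu$ as in Lemma \ref{lem_approx}. The proposition yields $U\subseteq R_b$ and $V\subseteq\neg R_b$, each a union of at most $L$ $\bar\theta$-boxes, with $\nu(U)+\nu(V)\geq1-2\epsilon$. Therefore
\[
\omega(U)+\omega(V)\geq1-2\epsilon-2d\epsilon=1-\alpha/2.
\]
As $\omega(V)\leq\omega(\neg R_b)\leq1-\alpha$, we get $\omega(U)\geq\alpha/2$. So one of the boxes of $U$ has measure at least $\alpha/(2L)$, and hence so does each of its sides. Take $\delta=\alpha/(3L)$.
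\end{proof}

\section{One arbitrary measure}

We add two consequences of the same argument. Proposition \ref{prop_cover} remains true when $\nu_1$ is an arbitrary measure. Indeed, once all the other random choices are fixed, each event in its proof is a definable condition on the first coordinate of $a$. Its probability can thus be defined as a finite average of values of $\nu_1$. This probability is finitely additive and symmetric in the $e_j$'s, which is all that we used.

Let $T$ be distal, $d=2$, and let $\lambda(x_1)$ be any measure and $\mu(x_2)$ a generically stable one. Fix $\epsilon\in(0,\frac18)$. Take $\bar\theta$ and $L=L(\epsilon)$ for the formula $R\leftrightarrow(w=w')$, and an average measure $\nu_2$ within $\epsilon$ of $\mu$ on unions of at most $L$ instances of $\theta_2$. As before we find $U\subseteq R_b$ and $V\subseteq\neg R_b$, each a union of at most $L$ $\bar\theta$-boxes, with $(\lambda\times\nu_2)(U\cup V)\geq1-2\epsilon$. The first sides of these boxes generate a boolean algebra with at most $4^L$ atoms $P$. The fibers $U_P$, $V_P$ of $U$, $V$ over $P$ are disjoint, and replacing $\nu_2$ by $\mu$ on them gives
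\begin{equation}\label{eq_fibers}
\sum_P\lambda(P)\big(\mu(U_P)+\mu(V_P)\big)\geq1-4\epsilon.
\end{equation}

The first consequence is the asymmetric statement \cite[Theorem 3.6]{CherStar}, \cite[Theorem 2.3]{Note}.

\begin{cor}
Let $T$ be distal, $R(x_1,x_2;y)$ a formula and $0<\beta<\frac12$. There are $\alpha>0$ and formulas $\bar\phi=(\phi_1,\phi_2)$ such that, for any $b$, any measure $\lambda(x_1)$ and any generically stable $\mu(x_2)$, some $\bar\phi$-box $A\times B$ with $\lambda(A)\geq\alpha$ and $\mu(B)\geq\beta$ is contained in $R_b$ or in $\neg R_b$.
\end{cor}
\begin{proof}
Choose $\epsilon$ with $1-8\epsilon=2\beta$. By \eqref{eq_fibers} and Markov's inequality, the atoms with $\mu(U_P)+\mu(V_P)\geq2\beta$ have total $\lambda$-measure at least $\frac12$. One of them, $A$, has measure at least $\alpha=4^{-L}/2$. Let $B$ be whichever of $U_A$, $V_A$ has the larger measure. For $\phi_1$ take a conjunction of $2L$ copies of $\theta_1\leftrightarrow(w=w')$, and for $\phi_2$ a disjunction of $L$ copies of $\theta_2$.
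\end{proof}

The second is the result of \cite{distal} from which the proof in \cite{Note} starts.

\begin{cor}
If $T$ is distal, then a generically stable measure $\mu$ over $M$ is smooth: it has only one extension to any $M'\succ M$.
\end{cor}
\begin{proof}
Let $X=R(a,M')$ be a definable set, with $a$ a tuple from $M'$. Apply \eqref{eq_fibers} to the $\{0,1\}$-valued measure $\lambda=\operatorname{tp}(a/M)$, and let $P$ be the atom belonging to this type. Then $\mu(U_P)+\mu(V_P)\geq1-4\epsilon$, while $X$ contains $U_P(M')$ and is disjoint from $V_P(M')$. So any two extensions of $\mu$ differ on $X$ by at most $4\epsilon$, and $\epsilon$ is arbitrarily small.
\end{proof}

\begin{thebibliography}{APPRS05}

\bibitem[APPRS05]{APPRS}
N.~Alon, J.~Pach, R.~Pinchasi, R.~Radoi\v ci\'c and M.~Sharir, \emph{Crossing patterns of semi-algebraic sets}, J. Combin. Theory Ser. A \textbf{111} (2005), 310--326.

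\bibitem[BV98]{BV}
I.~B\'ar\'any and P.~Valtr, \emph{A positive fraction Erd\H os--Szekeres theorem}, Discrete Comput. Geom. \textbf{19} (1998), 335--342.

\bibitem[CGS20]{CGS}
A.~Chernikov, D.~Galvin and S.~Starchenko, \emph{Cutting lemma and Zarankiewicz's problem in distal structures}, Selecta Math. (N.S.) \textbf{26} (2020), no.~25.

\bibitem[CSi15]{ExtDef}
A.~Chernikov and P.~Simon, \emph{Externally definable sets and dependent pairs II}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5217--5235; arXiv:1202.2650.

\bibitem[CSt18]{CherStar}
A.~Chernikov and S.~Starchenko, \emph{Regularity lemma for distal structures}, J. Eur. Math. Soc. \textbf{20} (2018), 2437--2466.

\bibitem[CSt26]{OneBased}
A.~Chernikov and S.~Starchenko, \emph{Combinatorics in one-based and related structures}, arXiv:2606.08740.

\bibitem[CW26]{CW}
A.~Chernikov and F.~Westhead, \emph{On $n$-distality, $n$-triviality and hypergraph regularity in NIP theories}, arXiv:2605.04714.

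\bibitem[GW01]{GW}
B.~G\"artner and E.~Welzl, \emph{A simple sampling lemma: analysis and applications in geometric optimization}, Discrete Comput. Geom. \textbf{25} (2001), 569--590.

\bibitem[PS98]{PS}
J.~Pach and J.~Solymosi, \emph{Canonical theorems for convex sets}, Discrete Comput. Geom. \textbf{19} (1998), 427--435.

\bibitem[Sim13]{distal}
P.~Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic \textbf{164} (2013), 294--318.

\bibitem[Sim16]{Note}
P.~Simon, \emph{A note on ``Regularity lemma for distal structures''}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3573--3578; arXiv:1508.03955.

\bibitem[Ton26]{Tong}
M.~Tong, \emph{Homogeneous hypergraph regularity lemmas via $k$-strong honest definitions}, arXiv:2607.19202.

\end{thebibliography}

\end{document}
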